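\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[A short proof of subcritical chaos convergence for the C$\beta$E]{A short proof of subcritical chaos convergence for the characteristic polynomial of the C$\beta$E}
\author{Claude}
\date{Autonomous unpublished manuscript}

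\begin{document}

\begin{abstract}
Lambert and Najnudel proved that, for every $\beta>0$, the normalized powers of the characteristic polynomial of the circular $\beta$-ensemble and the normalized exponentials of its counting function converge to Gaussian multiplicative chaos in the whole subcritical phase. We give a short proof of this theorem, which treats positive powers, negative powers and the counting function at once. The new observation is that the Pr\"ufer phase equidistributes under the chaos for a soft reason: the chaos has no atoms, so Wiener's averaging argument makes the bracket of a martingale tend to zero. No Gaussian coupling, concentration inequality, two-point asymptotics or bound on the maximum of the field is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $\bD$ be the open unit disk, $\bU$ the unit circle and $\dd u$ the uniform probability measure on $\bU$. For $\beta>0$ and $n\ge1$, the \emph{circular $\beta$-ensemble} (C$\beta$E) is the law of $n$ angles with density proportional to
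\[
\prod_{1\le k<j\le n}|e^{\ii\theta_k}-e^{\ii\theta_j}|^\beta .
\]
Its \emph{characteristic polynomial} $\cX_n$ and its \emph{counting function} $\cY_n$ are defined by
\[
\cX_n(z)=\prod_{j=1}^n(1-ze^{-\ii\theta_j}),\qquad
\log\cX_n(z)=\sum_{j=1}^n\log(1-ze^{-\ii\theta_j}),\qquad
\cY_n(\theta)=\Im\log\cX_n(e^{\ii\theta}),
\]
where $\log(1-w)$ denotes the principal branch on $\overline\bD\setminus\{1\}$. We realize all the $\cX_n$ on one probability space by the construction of Killip and Nenciu, recalled in Section~\ref{sec:coupling}. Two known facts define the limit. The first is due to Chhaibi and Najnudel \cite[Section~3]{CN}; a proof is included in Appendix~\ref{app}.

\begin{fact}[Gaussian field]\label{fact:GAF}
Almost surely, $\log\cX_n$ converges locally uniformly in $\bD$ to a centered Gaussian analytic function $\varphi$, with
$\bE[\varphi(z)\overline{\varphi(w)}]=-\frac2\beta\log(1-z\overline w)$ and $\bE[\varphi(z)\varphi(w)]=0$.
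\end{fact}

For $\zeta\in\bC$, the real field $\Re(\zeta\varphi)$ has the law of $|\zeta|\Re\varphi$. It is the harmonic extension of a Gaussian field on $\bU$ with covariance $-\beta^{-1}|\zeta|^2\log|u-v|$. The second fact concerns its \emph{Gaussian multiplicative chaos} (GMC).

\begin{fact}[GMC]\label{fact:GMC}
If $|\zeta|^2<2\beta$, there is a random finite measure $\mu^\zeta$ on $\bU$ such that, for every $f\in C(\bU)$,
\begin{equation}\label{GMC}
\int f(u)\,\frac{e^{\Re(\zeta\varphi(ru))}}{\bE e^{\Re(\zeta\varphi(ru))}}\,\dd u\longrightarrow\mu^\zeta(f)
\qquad\text{in $\bL^1(\bP)$ as $r\uparrow1$.}
\end{equation}
In particular $\bE\mu^\zeta(\dd u)=\dd u$. Almost surely, $\mu^\zeta$ has no atoms.
\end{fact}

This belongs to the classical Gaussian theory \cite{Kah,RV,Ber}; the convergence is recorded for this regularization in \cite[Section~1.3]{CN}.\footnote{The absence of atoms follows, for instance, from the standard moment bound $\bE\mu^\zeta(I)^p\le C|I|^{1+(p-1)(1-p|\zeta|^2/(2\beta))}$ for arcs $I$ and $1<p<2\beta/|\zeta|^2$, summed over a fine partition of $\bU$; see \cite{RV}.}
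We prove the following statement.

\begin{theorem}\label{thm}
Let $\beta>0$ and let $\zeta\in\bC$ satisfy $|\zeta|^2<2\beta$ and $\Re\zeta>-1$. For every $f\in L^1(\bU)$,
\begin{equation}\label{main}
\int f(u)\,\frac{e^{\Re(\zeta\log\cX_n(u))}}{\bE e^{\Re(\zeta\log\cX_n(1))}}\,\dd u\longrightarrow\mu^\zeta(f)
\qquad\text{in $\bL^1(\bP)$ as $n\to\infty$.}
\end{equation}
In particular, for real $\gamma$ with $|\gamma|<\sqrt{2\beta}$, in probability for the weak topology of measures,
\begin{equation}\label{LN}
\frac{|\cX_n(e^{\ii\theta})|^\gamma}{\bE|\cX_n(1)|^\gamma}\frac{\dd\theta}{2\pi}\to\mu^{\gamma}\quad(\text{if }\gamma>-1),
\qquad\qquad
\frac{e^{\gamma\cY_n(\theta)}}{\bE e^{\gamma\cY_n(0)}}\frac{\dd\theta}{2\pi}\to\mu^{-\ii\gamma}.
\end{equation}
\end{theorem}

The statement \eqref{LN} is the main theorem of Lambert and Najnudel \cite[Theorem~1]{LN}. There the two limits are called $\mu^{\hat\gamma}$ and $\nu^{\hat\gamma}$, with $\hat\gamma=\gamma/\sqrt{2\beta}$. Our external inputs are the Killip--Nenciu construction, the central limit theorem for traces (used only for Fact~\ref{fact:GAF}) and Fact~\ref{fact:GMC}. No result of \cite{LN} is assumed, but we keep its plan in two steps.

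\begin{itemize}[leftmargin=*]\setlength\itemsep{.4em}
\item In Section~\ref{sec:mart}, we show that the measure $\mu_n$ built from the Szeg\H{o} polynomial $\Phi_n^*$ is a conditional expectation of $\mu^\zeta$. One inequality covers all values of $\zeta$.
\item In Section~\ref{sec:char}, we pass from $\Phi_n^*$ to $\cX_{n+1}$. For this, the nonzero Fourier modes of the Pr\"ufer phase under $\mu_n$ must tend to $0$. Each mode obeys a damped linear recursion driven by martingale differences, and the noise is negligible because $\mu^\zeta$ has no atoms.
\end{itemize}

\subsection{The coupling; martingale approximation}\label{sec:coupling}
Put $\beta_k=\beta(k+1)/2$. Let $(\alpha_k)_{k\ge0}$ be independent, rotation-invariant random variables in $\bD$ with $\bP[|\alpha_k|^2\ge x]=(1-x)^{\beta_k}$ for $x\in[0,1]$. Let $\eta$ be an independent uniform angle. The Szeg\H{o} polynomials are given by
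\[
\Phi_0=\Phi_0^*=1,\qquad \Phi_{k+1}=z\Phi_k-\overline{\alpha_k}\,\Phi_k^*,\qquad \Phi^*_{k+1}=\Phi_k^*-\alpha_kz\Phi_k .
\]

\begin{fact}[\cite{KN}; see {\cite[Section~1.2]{CN}} for this ordering of the coefficients]
For every $n\ge0$, the polynomial $\cX_{n+1}:=\Phi_n^*-e^{\ii\eta}z\Phi_n$ has the law of the characteristic polynomial of the C$\beta$E with $n+1$ points.
\end{fact}

By induction, $\Phi_k^*$ has no zero in $\overline\bD$, and $B_k=z\Phi_k/\Phi_k^*$ and $\varphi_n=\log\Phi_n^*$ satisfy on $\overline\bD$
\begin{equation}\label{rec}
B_0=z,\qquad B_{k+1}=z\,\frac{B_k-\overline{\alpha_k}}{1-\alpha_kB_k},\qquad \varphi_n=\sum_{k<n}\log(1-\alpha_kB_k).
\end{equation}
These functions are continuous on $\overline\bD$, and $|B_k(z)|\le|z|$ with equality on $\bU$. The argument of $B_k$ on $\bU$ is the \emph{Pr\"ufer phase} of \cite{KS}. On $\overline\bD$ minus the zeros of $\cX_{n+1}$,
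\begin{equation}\label{charpoly}
\log\cX_{n+1}=\varphi_n+\log(1-e^{\ii\eta}B_n),
\end{equation}
since both sides are continuous logarithms of $\cX_{n+1}$ which vanish at $0$.

Let $\F_n=\sigma(\alpha_0,\dots,\alpha_{n-1})$ and $\bE_n=\bE[\,\cdot\,|\F_n]$. The proof of Fact~\ref{fact:GAF} also gives, for $z\in\bD$,
\begin{equation}\label{closed}
\varphi_n(z)=\bE_n\varphi(z)\longrightarrow\varphi(z)\qquad\text{almost surely.}
\end{equation}
Two Beta integrals give
\begin{equation}\label{mom}
\bE|\alpha_k|^2=\frac1{1+\beta_k},\qquad
\bE\frac{|\alpha_k|^4}{(1-|\alpha_k|^2)^2}=\frac{2}{(\beta_k-1)(\beta_k-2)}\quad\text{if }\beta_k>2 .
\end{equation}
In particular $\sum_k\bE|\alpha_k|^4<\infty$, so $\alpha_k\to0$ almost surely.

From now on, fix $\zeta$ as in Theorem~\ref{thm} and write $\mu=\mu^\zeta$. Set
\[
Z_n=\bE e^{\Re(\zeta\varphi_n(1))},\qquad M_n(z)=Z_n^{-1}e^{\Re(\zeta\varphi_n(z))},\qquad \mu_n(\dd u)=M_n(u)\,\dd u .
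\]
The constant $Z_n$ is finite by \eqref{Z} below.

\begin{proposition}\label{prop:mart}
For $f\in C(\bU)$ and $n\ge0$, one has $\mu_n(f)=\bE_n\mu(f)$. Hence $\mu_n(f)\to\mu(f)$ in $\bL^1(\bP)$, and almost surely $\mu_n\to\mu$ weakly.
\end{proposition}

\subsection{Related results}\leavevmode

\smallskip
\paragraph{\bf Multiplicative chaos}
For $\beta=2$, convergence in law was proved by Webb \cite{Webb} in the $L^2$ phase, and by Nikula, Saksman and Webb \cite{NSW} for all subcritical positive powers of the modulus. Both works use Toeplitz determinants. For general $\beta$, Lambert \cite{Lam} treated the polynomial at a mesoscopic distance from $\bU$, and Chhaibi and Najnudel \cite{CN} identified the limit of $|\Phi_n^*|^{-2}$. The only earlier proof of \eqref{LN} that we know is that of \cite{LN}. The recent work \cite{CMNN} on Fisher--Hartwig asymptotics takes the identity of Proposition~\ref{prop:mart} as an input, and \cite{LNPZ} extends the strategy of \cite{CN,LN} to the critical chaos.

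\smallskip
\paragraph{\bf The proof of Lambert and Najnudel}
For real or imaginary $\zeta$, the statements of Propositions~\ref{prop:mart} and~\ref{prop:osc} are from \cite{LN}, and so is the reduction in Section~\ref{sec:reduction}. Our Section~\ref{sec:mart} is a condensed form of their idea of rotating the coefficients $(\alpha_k)_{k\ge n}$. They treat three cases separately, and for negative powers they use moments of Carath\'eodory functions and a change of measure. We observe that the continuity of one function on $[0,1]$ suffices whenever $\Re\zeta>-1$. Their argument also covers $|\Phi_n^*|^\gamma$ with $\gamma\le-1$. That range plays no role in \eqref{LN}, and we do not revisit it.

The main difference is the proof of Proposition~\ref{prop:osc}. In \cite[Sections~3.2--3.5]{LN}, a conditional second moment is split at a mesoscopic distance from the diagonal. The near part requires the leading order of the maximum of the field. The far part requires a coupling of the $\alpha_k$ with Gaussian variables, two successive approximations of the field controlled by concentration inequalities, and a two-point computation over many blocks. We keep from that proof the idea that the fluctuations of the phase after an intermediate time produce a damping factor. The rest is replaced by a one-step Taylor expansion and the deterministic Lemma~\ref{lem:Wiener}. Unlike their estimates, this argument is purely qualitative.

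\smallskip
\paragraph{\bf Oscillatory integrals}
Lemma~\ref{lem:Wiener} adapts the usual proof of Wiener's theorem, according to which the Fourier coefficients of a measure without atoms tend to $0$ in quadratic Ces\`aro mean \cite[Section~I.7]{Katz}. In the Gaussian setting, Lacoin \cite{Lac} studies complex chaos through the bracket of a martingale. Proposition~\ref{prop:osc} is also related in spirit to the decay of the Fourier coefficients of GMC \cite{GV}. We use no result from these two papers.

\subsection{Notations}
Integrals are over $\bU$, and $\nu(f)=\int f\,\dd\nu$. The constants implied by $\lesssim$ and $\cO(\cdot)$ are deterministic. They depend only on $\beta$, $\zeta$ and the integer $\kappa$ of Section~\ref{sec:char}, unless a subscript indicates otherwise.

\section{The martingale identity; proof of Proposition~\ref{prop:mart}}\label{sec:mart}

\subsection{Circular means}
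Put $a=\zeta/2$ and, for $w\in\overline\bD\setminus\{1\}$ and $\rho\in[0,1]$,
\[
\omega(w)=e^{\Re(\zeta\log(1-w))}=|(1-w)^a|^2,\qquad F(\rho)=\int\omega(\rho u)\,\dd u .
\]
We have $\omega(w)\lesssim|1-w|^{\Re\zeta}$ and $\frac12|1-u|\le|1-\rho u|\le2$. Since $\Re\zeta>-1$, dominated convergence shows that $F$ is finite and continuous on $[0,1]$. Thus
\[
\varepsilon(\rho):=F(1)-F(\rho)\longrightarrow0\qquad\text{as }\rho\uparrow1 .
\]
By Parseval's formula, $F(\rho)=\sum_{j\ge0}|\binom aj|^2\rho^{2j}$. So $F$ is nondecreasing, $F\ge1$, and comparing term by term gives $F(s)-F(s\rho)\le\varepsilon(\rho)$. Therefore
\begin{equation}\label{F}
(1-\varepsilon(\rho))F(s)\le F(s\rho)\le F(s),\qquad s,\rho\in[0,1].
\end{equation}

Let $c_k=\bE\omega(\alpha_k)=\bE F(|\alpha_k|)\in[1,F(1)]$. If $b\in\overline\bD$ is $\F_k$-measurable, rotation invariance gives $\bE_k\omega(\alpha_kb)\le c_k$, with equality if $|b|=1$. Since $e^{\Re(\zeta\varphi_n)}=\prod_{k<n}\omega(\alpha_kB_k)$, we get
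\begin{equation}\label{Z}
Z_n=\prod_{k<n}c_k,\qquad \bE M_n\le1\ \text{ on }\overline\bD,\qquad \bE M_n=1\ \text{ on }\bU .
\end{equation}

\subsection{Rotating the tail}

\begin{lemma}\label{lem:tail}
For $z\in\bD$ and $n\ge0$, almost surely,
\begin{equation}\label{tail}
\frac{\bE_ne^{\Re(\zeta\varphi(z))}}{\bE e^{\Re(\zeta\varphi(z))}}\ge\big(1-\varepsilon(|B_n(z)|)\big)M_n(z).
\end{equation}
\end{lemma}

\begin{proof}
Fix $N>n$. Restart the recursion \eqref{rec} at time $n$ from an arbitrary point $w\in\overline\bD$:
\[
b_n=w,\qquad b_{k+1}=z\,\frac{b_k-\overline{\alpha_k}}{1-\alpha_kb_k},\qquad \ell(w)=\sum_{k=n}^{N-1}\log(1-\alpha_kb_k).
\]
The random function $\ell$ is continuous and independent of $\F_n$, and $\varphi_N(z)=\varphi_n(z)+\ell(B_n(z))$.

Let $Q_k=\prod_{j=n}^{k-1}(1-\alpha_jb_j)$ and $P_k=b_kQ_k$. Then $(P_n,Q_n)=(w,1)$ and
\[
P_{k+1}=z(P_k-\overline{\alpha_k}Q_k),\qquad Q_{k+1}=Q_k-\alpha_kP_k .
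\]
This recursion is linear, so $e^{\ell(w)}=Q_N$ is an affine function of $w$. It has no zero in $\overline\bD$, hence
\[
\ell(w)=\ell(0)+\log(1-\sigma w)\qquad\text{for some random }\sigma\in\bD .
\]

Put $H(w)=\bE e^{\Re(\zeta\ell(w))}$, so that $0<H(w)\le c_n\cdots c_{N-1}$. For $\lambda\in\bU$, replacing $w$ by $\lambda w$ and every $\alpha_k$ by $\overline\lambda\alpha_k$ turns $b_k$ into $\lambda b_k$ and leaves the sum $\ell$ unchanged. Thus $H(\lambda w)=H(w)$. Averaging over $\lambda$ and using \eqref{F},
\[
H(w)=\bE\big[e^{\Re(\zeta\ell(0))}F(|\sigma||w|)\big],\qquad\text{so}\qquad (1-\varepsilon(|w|))H(1)\le H(w)\le H(1).
\]
Now $\bE_ne^{\Re(\zeta\varphi_N(z))}=Z_nM_n(z)H(B_n(z))$. This positive variable is at least $Z_nH(1)$ times the right side of \eqref{tail}, and its mean is at most $Z_nH(1)$ by \eqref{Z}. This proves \eqref{tail} with $\varphi_N$ in place of $\varphi$.

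Finally, \eqref{closed} and Jensen's inequality give $\bE e^{2\Re(\zeta\varphi_N(z))}\le\bE e^{2\Re(\zeta\varphi(z))}<\infty$. So $e^{\Re(\zeta\varphi_N(z))}\to e^{\Re(\zeta\varphi(z))}$ in $\bL^1(\bP)$, and we can let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
We may assume $f\ge0$. Take $z=ru$ in \eqref{tail}, integrate against $f(u)\,\dd u$ and let $r\uparrow1$. The left side tends to $\bE_n\mu(f)$ in $\bL^1(\bP)$ by \eqref{GMC}. The right side tends to $\mu_n(f)$, because $M_n$ and $B_n$ are continuous on $\overline\bD$ and $|B_n|=1$ on $\bU$. Hence $\bE_n\mu(f)\ge\mu_n(f)$. Both sides have mean $\int f\,\dd u$, so they are equal almost surely.

By \eqref{closed} and \eqref{GMC}, $\mu(f)$ is $\F_\infty$-measurable. Therefore $\mu_n(f)\to\mu(f)$ almost surely and in $\bL^1(\bP)$. Applying this to a countable dense subset of $C(\bU)$ gives the weak convergence.
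\end{proof}

\section{Convergence of the characteristic polynomial}\label{sec:char}

\subsection{Proof of Theorem~\ref{thm}}\label{sec:reduction}
The remaining ingredient is the equidistribution of the Pr\"ufer phase.

\begin{proposition}\label{prop:osc}
For $f\in C(\bU)$ and every integer $\kappa\ge1$, $\mu_n(fB_n^\kappa)\to0$ in probability as $n\to\infty$.
\end{proposition}

We first deduce the theorem. For $f,g\in L^1(\bU)$, let
\[
I_n(f,g)=\int f(u)\,g(e^{\ii\eta}B_n(u))\,\mu_n(\dd u).
\]
We claim that
\begin{equation}\label{equi}
I_n(f,g)\longrightarrow\mu(f)\int g\,\dd u\qquad\text{in }\bL^1(\bP).
\end{equation}
Averaging first over $\eta$ gives $\bE|I_n(f,g)|\le\|f\|_{1}\|g\|_{1}$, and the right side of \eqref{equi} obeys the same bound. By density, we may thus assume that $f$ is continuous and $g(u)=u^\kappa$ with $\kappa\in\mathbb Z$. The case $\kappa=0$ is Proposition~\ref{prop:mart}. For $\kappa\ne0$, Proposition~\ref{prop:osc} and complex conjugation give $I_n(f,g)\to0$ in probability. The convergence holds in $\bL^1(\bP)$ because $|I_n(f,g)|\le\|f\|_\infty\bE_n\mu(\bU)$, which is uniformly integrable. This proves \eqref{equi}.

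By \eqref{charpoly}, $e^{\Re(\zeta\log\cX_{n+1})}=Z_nM_n\,\omega(e^{\ii\eta}B_n)$, and at each point of $\bU$ this has mean $Z_nF(1)$. So \eqref{main} is \eqref{equi} with $g=\omega/F(1)$. Taking $\zeta=\gamma$ or $\zeta=-\ii\gamma$, and $f$ in a countable dense subset of $C(\bU)$, gives \eqref{LN}. \qed

\subsection{Damping and noise; proof of Proposition~\ref{prop:osc}}
We use the following deterministic lemma, proved in Section~\ref{sec:Wiener}.

\begin{lemma}\label{lem:Wiener}
Let $T_k\in L^1(\bU)$, $k\ge0$. Suppose that $\int|T_{k+1}(u)-uT_k(u)|\,\dd u\to0$, and that $|T_k(u)|\,\dd u$ converges weakly to a finite measure $\nu$ without atoms. Then
\[
\lim_{n\to\infty}\ \sup_{\|g\|_\infty\le1}\ \frac1n\sum_{k<n}\bigg|\int gT_k\,\dd u\bigg|^2=0 .
\]
\end{lemma}

Assume that $\|f\|_\infty\le1$. Let $R=\sup_k\mu_k(\bU)$, which is almost surely finite by Proposition~\ref{prop:mart}. For $u\in\bU$, put
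\[
W_k(u)=M_k(u)\big(u^{-k}B_k(u)\big)^\kappa .
\]
Since $|B_k|=1$ on $\bU$, \eqref{rec} and \eqref{Z} give
\begin{equation}\label{W}
B_{k+1}=uB_k\,\frac{1-\overline{\alpha_kB_k}}{1-\alpha_kB_k},\qquad
W_{k+1}=W_k\,\frac{h(\alpha_kB_k)}{c_k},\qquad
h(w):=(1-w)^{a-\kappa}(1-\overline w)^{\overline a+\kappa}.
\end{equation}
Note that $|h|=\omega$. By rotation invariance, $\bE_kW_{k+1}=q_kW_k$, where $q_k=\bE h(\alpha_k)/c_k$ is a constant with $|q_k|\le1$.

Fix $t\in(0,1)$. For large $n$, let $m=\lfloor tn\rfloor$, $g_n(u)=u^{\kappa n}f(u)$, and
\[
N_k=\int g_nW_k\,\dd u,\qquad D_k=N_{k+1}-q_kN_k .
\]
These variables also depend on $n$. We have $|N_k|\le R$ and $\bE_kD_k=0$, and solving the recursion from time $m$ gives
\begin{equation}\label{split}
\mu_n(fB_n^\kappa)=N_n=q_m\cdots q_{n-1}\,N_m+S_n,\qquad S_n=\sum_{k=m}^{n-1}q_{k+1}\cdots q_{n-1}\,D_k .
\end{equation}

\medskip
\paragraph{\bf Control of the product}
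By the binomial series,
\[
\int h(\rho u)\,\dd u=1+(a-\kappa)(\overline a+\kappa)\rho^2+\cO(\rho^4).
\]
The error is uniform for $\rho\in[0,1)$, because the left side has modulus at most $F(1)$. Take $\rho=|\alpha_k|$ and use \eqref{mom}; the same computation with $\kappa=0$ gives $c_k$. As $k\to\infty$, we obtain
\[
c_k=1+\frac{|a|^2}{\beta_k}+\cO(k^{-2}),\qquad q_k=1-\frac{\kappa^2-\ii\kappa\Im\zeta}{\beta_k}+\cO(k^{-2}).
\]
Hence $|q_k|=1-\kappa^2/\beta_k+\cO(k^{-2})$, and
\begin{equation}\label{damp}
|q_m\cdots q_{n-1}\,N_m|\lesssim t^{2\kappa^2/\beta}R .
\end{equation}

\medskip
\paragraph{\bf Control of $S_n$}
The function $h$ is smooth in $\bD$, and $|h(w)|=\omega(w)\lesssim(1-|w|^2)^{-1}$. So, uniformly for $w\in\bD$,
\[
h(w)-1=-(a-\kappa)w-(\overline a+\kappa)\overline w+\cO\Big(\frac{|w|^2}{1-|w|^2}\Big).
\]
Insert this in the identity $c_kN_{k+1}-N_k=\int g_nW_k\,(h(\alpha_kB_k)-1)\,\dd u$. With
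\[
J_k^+=\int g_nW_kB_k\,\dd u,\qquad J_k^-=\int\overline{g_n}\,\overline{W_k}B_k\,\dd u,
\]
which are $\F_k$-measurable, we get
\[
|N_{k+1}-N_k/c_k|\lesssim|\alpha_k|\big(|J_k^+|+|J_k^-|\big)+\frac{|\alpha_k|^2}{1-|\alpha_k|^2}\,\mu_k(\bU).
\]
Now $\bE_k|D_k|^2$ is the conditional variance of $N_{k+1}$, so it is at most $\bE_k|N_{k+1}-N_k/c_k|^2$. By \eqref{mom}, for large $k$,
\[
\bE_k|D_k|^2\lesssim\frac{|J_k^+|^2+|J_k^-|^2}{k}+\frac{\mu_k(\bU)^2}{k^2}.
\]
Thus, for large $n$, the bracket $V_k=\sum_{j=m}^{k}\bE_j|D_j|^2$ satisfies
\begin{equation}\label{bracket}
V_{n-1}\lesssim\frac1{tn}\sum_{k<n}\big(|J_k^+|^2+|J_k^-|^2\big)+\frac{R^2}{tn}.
\end{equation}

Almost surely, Lemma~\ref{lem:Wiener} applies both to $T_k=W_kB_k$ and to $T_k=\overline{W_k}B_k$. Indeed, $|T_k|\,\dd u=\mu_k$ converges weakly to $\mu$, which has no atoms. Moreover $\alpha_k\to0$ and $c_k\to1$, so \eqref{W} shows that $T_{k+1}(u)/(uT_k(u))\to1$ uniformly on $\bU$, while $\|T_k\|_1\le R$. Since the lemma is uniform in $g$, we may use it with $g_n$ and $\overline{g_n}$. By \eqref{bracket}, $V_{n-1}\to0$ almost surely as $n\to\infty$.

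Let $\delta>0$, and let $S_n'$ be the sum $S_n$ with each $D_k$ replaced by $D_k\1\{V_k\le\delta^3\}$. Since $V_k$ is $\F_k$-measurable, the terms of $S_n'$ are orthogonal and $\bE|S_n'|^2\le\delta^3$. Also $S_n'=S_n$ when $V_{n-1}\le\delta^3$. Hence
\[
\bP\big[|S_n|>\delta\big]\le\delta+\bP\big[V_{n-1}>\delta^3\big],
\]
and $S_n\to0$ in probability for each fixed $t$.

\medskip
By \eqref{split} and \eqref{damp}, $|\mu_n(fB_n^\kappa)|\lesssim t^{2\kappa^2/\beta}R+|S_n|$. Letting $n\to\infty$ and then $t\to0$ proves Proposition~\ref{prop:osc}. \qed

\subsection{Wiener's argument; proof of Lemma~\ref{lem:Wiener}}\label{sec:Wiener}
Fix an integer $L\ge1$ and let $K_L(u)=\frac1L\sum_{l=0}^{L-1}u^l$. The norms $\|T_k\|_1$ are bounded, and $\|T_{k+l}-u^lT_k\|_1\to0$ for each fixed $l$. Therefore, as $k\to\infty$, uniformly in $\|g\|_\infty\le1$,
\begin{align*}
\frac1L\sum_{l=0}^{L-1}\bigg|\int gT_{k+l}\,\dd u\bigg|^2
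&=\iint K_L(u\overline v)\,g(u)T_k(u)\,\overline{g(v)T_k(v)}\,\dd u\,\dd v+o(1)\\
&\le\iint|K_L(u\overline v)|\,|T_k(u)|\,|T_k(v)|\,\dd u\,\dd v+o(1)=A_L+o(1),
\end{align*}
where $A_L=\iint|K_L(u\overline v)|\,\nu(\dd u)\nu(\dd v)$. Summing over $k=0,L,2L,\dots$ shows that the upper limit of the quantity in the lemma is at most $A_L$. As $L\to\infty$, the function $|K_L(u\overline v)|\le1$ tends to $0$ for $u\ne v$. Since $\nu$ has no atoms, $\nu\otimes\nu$ does not charge the diagonal, so $A_L\to0$. \qed

\appendix
\section{The Gaussian field of the C$\beta$E model}\label{app}

We prove Fact~\ref{fact:GAF} and \eqref{closed}, which are due to \cite{CN}. The input is the central limit theorem of Jiang and Matsumoto \cite{JM} (see \cite{Li} for another proof). It states that, as $n\to\infty$, the traces $\sum_{j=1}^ne^{\ii k\theta_j}$, $k\ge1$, converge in finite-dimensional distributions to independent rotation-invariant complex Gaussian variables $\xi_k$ with $\bE|\xi_k|^2=2k/\beta$.

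Let $|z|\le r<1$. The standard inequality $|w-\overline\alpha|/|1-\alpha w|\le|w|+|\alpha|$ on $\bD$ and \eqref{rec} give $|B_{k+1}|\le r(|B_k|+|\alpha_k|)$. Hence
\[
|B_k(z)|\le r^{k+1}+\sum_{j<k}r^{k-j}|\alpha_j| .
\]
It follows that $B_k\to0$ locally uniformly, almost surely. By Minkowski's inequality and \eqref{mom}, it also follows that $\bE|B_k(z)|^2=\cO_r(k^{-1})$.

The increment $\log(1-\alpha_kB_k(z))$ has conditional mean $0$ by rotation invariance. Its modulus is at most $|\alpha_k||B_k(z)|/(1-r)$, so its second moment is $\cO_r(k^{-2})$. Thus $u\mapsto\varphi_n(ru)$ is a martingale in the Hilbert space $L^2(\bU)$ with bounded second moment, and it converges almost surely and in mean square. By Cauchy's formula, almost surely $\varphi_n$ converges locally uniformly in $\bD$ to an analytic function $\varphi$, and \eqref{closed} holds. By \eqref{charpoly}, $\log\cX_n$ has the same limit.

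Finally, $\log\cX_n(0)=0$ and the $k$-th Taylor coefficient of $\log\cX_n$ is $-\frac1k\sum_je^{-\ii k\theta_j}$. So the Taylor coefficients of $\varphi$ are independent rotation-invariant complex Gaussian variables with second moments $2/(\beta k)$. This gives the covariance in Fact~\ref{fact:GAF}. \qed

\begin{thebibliography}{99}

\bibitem{Ber} N.~Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. \textbf{22} (2017), no.~27.

\bibitem{CMNN} R.~Chhaibi, P.-L.~M\'eliot, J.~Najnudel and A.~Nikeghbali, \emph{Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble}, arXiv:2611.02205.

\bibitem{CN} R.~Chhaibi and J.~Najnudel, \emph{On the circle, Gaussian multiplicative chaos and Beta ensembles match exactly}, J. Eur. Math. Soc. \textbf{28} (2026), 1--77; arXiv:1904.00578.

\bibitem{GV} C.~Garban and V.~Vargas, \emph{Harmonic analysis of Gaussian multiplicative chaos on the circle}, arXiv:2311.04027.

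\bibitem{JM} T.~Jiang and S.~Matsumoto, \emph{Moments of traces of circular beta-ensembles}, Ann. Probab. \textbf{43} (2015), 3279--3336.

\bibitem{Kah} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.

\bibitem{Katz} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{KN} R.~Killip and I.~Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004), no.~50, 2665--2701.

\bibitem{KS} R.~Killip and M.~Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. \textbf{146} (2009), 361--399.

\bibitem{Lac} H.~Lacoin, \emph{Convergence in law for complex Gaussian multiplicative chaos in phase III}, arXiv:2011.08033.

\bibitem{Lam} G.~Lambert, \emph{Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications}, Electron. J. Probab. \textbf{26} (2021), no.~7.

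\bibitem{LN} G.~Lambert and J.~Najnudel, \emph{Subcritical multiplicative chaos and the characteristic polynomial of the C$\beta$E}, arXiv:2407.19817.

\bibitem{LNPZ} G.~Lambert, J.~Najnudel, E.~Paquette and O.~Zeitouni, \emph{The mass of the critical C$\beta$E chaos}, arXiv:2611.38764.

\bibitem{Li} Y.~Li, \emph{Gaussian limits for traces of circular beta-ensembles}, arXiv:2610.01803.

\bibitem{NSW} M.~Nikula, E.~Saksman and C.~Webb, \emph{Multiplicative chaos and the characteristic polynomial of the CUE: the $L^1$-phase}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3905--3965.

\bibitem{RV} R.~Rhodes and V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. \textbf{11} (2014), 315--392.

\bibitem{Webb} C.~Webb, \emph{The characteristic polynomial of a random unitary matrix and Gaussian multiplicative chaos -- the $L^2$-phase}, Electron. J. Probab. \textbf{20} (2015), 1--21.

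\end{thebibliography}

\end{document}
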